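# Exact orders, sharp constants and a limit law for the cover time of sparse random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the directed configuration model with degrees between 2 and a constant, Caputo and Quattropani bounded the cover time and the extremal stationary values between powers of $\log n$ that in general do not match. We determine the order of all three quantities for every such degree sequence, and we prove a limit law for the cover time at the scale of its fluctuations. When the type proportions converge to positive limits we also find the leading constants, which are periodic functions of $\log\log n$. In the main example of Caputo and Quattropani, we prove that the constants for the cover time and the minimum really oscillate.

## 1. Introduction

### 1.1 Setting and previous results

Fix $\Delta\ge2$. For each $n$, let $d_x^-,d_x^+\in\{2,\dots,\Delta\}$, $x\in[n]$, satisfy $\sum_x d_x^-=\sum_x d_x^+=m$. Give vertex $x$ exactly $d_x^-$ heads and $d_x^+$ tails, and match tails to heads uniformly at random. This defines the random digraph $G$.

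Let $P$ be the transition matrix of simple random walk $(X_t)$ on $G$, and $\mathbf P_x$ its law from $x$. With high probability (whp) there is a unique stationary distribution $\pi$, with extreme values $\pi_{\min}$ and $\pi_{\max}$. Let $\tau$ be the first time at which all vertices have been visited, and put $T_{\rm cov}=\max_x\mathbf E_x\tau$. Throughout,
$$L=\log n .$$

A vertex has *type* $(k,\ell)$ if its in-degree is $k$ and its out-degree is $\ell$. Let $n_{k\ell}$ count such vertices, and call the type *linear* if $\liminf n_{k\ell}/n>0$. Let $\delta_\pm$ and $\Delta_\pm$ be the minimum and maximum of $d^\pm_x$. Set
$$\gamma_0=\frac{\log\Delta_+}{\log\delta_-},\qquad \gamma_1=\max_{(k,\ell)\text{ linear}}\frac{\log \ell}{\log k},\qquad \kappa_1=\min_{(k,\ell)\text{ linear}}\frac{\log \ell}{\log k},\qquad \kappa_0=\frac{\log\delta_+}{\log\Delta_-}.$$

Bordenave, Caputo and Salez [BCS] described the typical values of $\pi$ and asked about the extreme ones. Caputo and Quattropani [CQ] proved that whp
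$$cL^{\gamma_1}\le \frac{T_{\rm cov}}n\le CL^{\gamma_0},\qquad cL^{1-\gamma_0}\le n\pi_{\min}\le CL^{1-\gamma_1},\qquad cL^{1-\kappa_1}\le n\pi_{\max}\le CL^{1-\kappa_0}.\tag{1.1}$$
Types with at most $n^{1-\varepsilon}$ vertices may be ignored in $\gamma_0$ and $\kappa_0$. The first two pairs of bounds match if $(\delta_-,\Delta_+)$ is linear, and the third if $(\Delta_-,\delta_+)$ is linear. They obtained the leading constant of $T_{\rm cov}$ only in the Eulerian case $d^-=d^+$, where $\pi$ is explicit.

To our knowledge these are still the best results for this model. Later work treats other regimes. Cai and Perarnau [CP] allow in-degrees 0 and 1, and find $\pi_{\min}$ and $T_{\rm cov}$ up to factors $n^{o(1)}$. Cai, Caputo, Perarnau and Quattropani [CCPQ] study $\pi_{\max}$ for unbounded in-degrees. For undirected random regular graphs, where $\pi$ is uniform, Hartung and Klippel [HK] recently proved Gumbel fluctuations of the cover time.

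### 1.2 New results

For $v\ge1$, let $\gamma_n(v)$ and $\kappa_n(v)$ be the maximum and minimum of $\log\ell/\log k$ over the types with $n_{k\ell}\ge ne^{-v}$. If there is no such type, which requires $v<2\log\Delta$, set both to 1. Put
$$A_n=\exp\int_1^{L}\gamma_n(v)\frac{dv}v,\qquad B_n=\exp\int_1^{L}\kappa_n(v)\frac{dv}v .$$

**Theorem 1 (exact orders).** *For every degree sequence as above, whp*
$$T_{\rm cov}\asymp nA_n,\qquad n\pi_{\min}\asymp L/A_n,\qquad n\pi_{\max}\asymp L/B_n,$$
*with constants depending only on $\Delta$.*

If each type is linear or has at most $n^{1-\varepsilon}$ vertices, the true exponents in (1.1) are therefore $\gamma_1$ and $\kappa_1$. In general neither side of (1.1) is sharp. For example, fix $a\in(0,1)$, take $\lfloor ne^{-L^a}\rfloor$ vertices of each of the types $(2,3)$ and $(3,2)$, and let the rest have type $(2,2)$. Then $T_{\rm cov}\asymp nL^{a+(1-a)\log_23}$.

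For the finer results, put $p_{k\ell}=\ell n_{k\ell}/m$. Let $Z$ be the mean-one solution, constructed in Section 2, of
$$Z\overset d=\frac1{\ell}\sum_{i=1}^kZ^{(i)},$$
where $(k,\ell)$ has law $p$ and the $Z^{(i)}$ are independent copies of $Z$. Define the deterministic, $n$-dependent functions
$$\psi_\pm(s)=\pm\log\mathbb Ee^{\pm sZ},\qquad \Lambda(s)=\sum_{y\in[n]}e^{-d_y^-\psi_-(s)}\qquad(s\ge0).$$
Let $s_n$ solve $\Lambda(s_n)=1$, and let $b_n=-1/\Lambda'(s_n)$.

**Theorem 2 (limit law).** *For every degree sequence as above, $s_n\asymp A_n$ and $b_n\asymp s_n/L$, and the following hold.*

(a) $\displaystyle\max_x\,\sup_{s\ge0}\big|\mathbf P_x(\tau\le ms)-e^{-\Lambda(s)}\big|\to0$ *in probability.*

(b) $\displaystyle T_{\rm cov}=m\int_0^\infty(1-e^{-\Lambda(s)})\,ds+o_{\mathbb P}(mb_n)$. *In particular, $T_{\rm cov}=ms_n(1+O(1/L))$ whp.*

(c) *If $(\delta_-,\Delta_+)$ is linear, then $\Lambda(s_n+ub_n)\to e^{-u}$ for every real $u$. Hence $(\tau-ms_n)/(mb_n)$ converges to the standard Gumbel law, in probability over $G$ and uniformly in the starting point.*

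In the next theorem, $\sim$ between random quantities means that the ratio tends to 1 in probability.

**Theorem 3 (sharp constants).** *Suppose that the set of types present does not depend on $n$, that each of their proportions $n_{k\ell}/n$ has a positive limit, and that some type has $k\ne\ell$. Write $\gamma=\gamma_1>1$ and $\kappa=\kappa_1<1$.*

(a) *There are continuous increasing functions $\Psi_\pm$, independent of $n$ and given in Lemma 12, such that*
$$T_{\rm cov}\sim m\,\Psi_-^{-1}(L/\delta_-),\qquad m\pi_{\min}\sim a_-(L),\qquad m\pi_{\max}\sim a_+(L),$$
*where*
$$a_-(u)=\sup_{s>0}\frac{\delta_-\Psi_-(s)-u}{s},\qquad a_+(u)=\inf_{s>0}\frac{\Delta_-\Psi_+(s)+u}{s}.$$
*Consequently there are continuous, positive, periodic functions $F_1,F_2,F_3$ with*
$$T_{\rm cov}\sim F_1(\log L)\,nL^\gamma,\qquad n\pi_{\min}\sim F_2(\log L)\,L^{1-\gamma},\qquad n\pi_{\max}\sim F_3(\log L)\,L^{1-\kappa}.$$

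(b) *Suppose also that exactly one type attains $\gamma$, that its out-degree is $\Delta_+$, and that $\gamma+\kappa>2$. Then $F_1$ and $F_2$ are not constant.*

Part (b) covers the main example of [CQ], in which half the vertices have type $(2,3)$ and half have type $(3,2)$. There $T_{\rm cov}/(nL^{\log_23})$ is concentrated, but has no limit.

All three theorems pass to uniform simple digraphs, since $G$ is simple with probability bounded away from zero. We do not determine the fluctuations of $\pi_{\min}$ and $\pi_{\max}$, nor whether $F_3$ is constant.

### 1.3 Inputs and conventions

Beyond textbook facts, we use two results.

**(I)** Whp $G$ is strongly connected [CF04], and $\max_x\|P^{t}(x,\cdot)-\pi\|_{\rm TV}\le1/4$ for $t=\lceil CL\rceil$ [BCS, Theorem 1]. By submultiplicativity, whp
$$\max_x\|P^T(x,\cdot)-\pi\|_{\rm TV}\le e^{-cL^2},\qquad\text{where } T:=\lceil L^3\rceil.\tag{1.2}$$

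**(II)** Random transpositions of $N$ objects have spectral gap $2/N$ [DS]. That is, if $F$ is a function of a uniform bijection between two $N$-element sets, then
$$\operatorname{Var}F\le\tfrac14\mathbb E\,\Gamma(F),\qquad \Gamma(F):=\frac1N\sum_{i,j}(F^{ij}-F)^2,\tag{1.3}$$
where $F^{ij}$ is the value of $F$ after exchanging the images of $i$ and $j$.

The main new estimate is Proposition 9. It approximates $\pi$ by a local quantity, simultaneously at all vertices with tree-like in-neighbourhoods, and precisely enough to be exponentiated at the cover time.

Several ideas are borrowed. The tree martingale and the annealed walk computations follow [BCS, CQ]. Lemma 11 is a version of the Cooper–Frieze first visit time lemma (see [CF12]). Factorial moments of the uncovered set are used as in [BHT, HK]. For a fixed law $p$, the tails of $Z$ were studied by Liu [Li96, Li01], and they underlie the heuristics in [CQ]. Periodic tail constants are classical for Galton–Watson limits [BB]; see [DGV] for a complex-analytic study of polynomial Poincaré equations.

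Constants $c,C>0$ depend only on $\Delta$, except in Sections 6.4, 7 and 8, where they may depend on the additional hypotheses. The notation $\tilde O(\cdot)$ hides a fixed power of $L$. We always take $n$ large.

## 2. The fixed point

Note that $\sum p_{k\ell}=\sum p_{k\ell}\,k/\ell=1$. Consider the Galton–Watson tree in which each node $v$ has an independent type $(k_v,\ell_v)$ of law $p$, and has $k_v$ children. Let $w(v)$ be the product of $1/\ell_u$ over the strict ancestors $u$ of $v$. Then $Z_j=\sum_{|v|=j}w(v)$ is a nonnegative martingale with $Z_0=1$. We define $Z=\lim Z_j$.

**Lemma 4.** *For all $j$, we have $\mathbb Ee^{cZ_j}\le2$ and $\mathbb P(|Z-Z_j|>C2^{-j/4})\le C\exp(-c2^{j/4})$.*

*Proof.* We have $Z_{j+1}-Z_j=\sum_{|v|=j}w(v)(k_v/\ell_v-1)$ and $\sum_{|v|=j} w(v)^2\le2^{-j}Z_j$. Conditionally on the types above generation $j$, Hoeffding's lemma gives
$$\mathbb E\big[e^{\lambda(Z_{j+1}-Z_j)}\mid\mathcal F_j\big]\le\exp(\lambda^2\Delta^22^{-j}Z_j)\qquad(\lambda\in\mathbb R).$$
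Thus $\mathbb Ee^{\lambda Z_{j+1}}\le\mathbb Ee^{\lambda(1+\lambda\Delta^22^{-j})Z_j}$. Iterate this, starting from $\lambda=1/(6\Delta^2)$. The parameter never exceeds $2\lambda$, so $\mathbb Ee^{\lambda Z_j}\le e^{2\lambda}\le2$.

Now split according to whether $Z_j\le2^{j/4}$, and use the conditional bound again. This gives $\mathbb P(|Z_{j+1}-Z_j|>2^{-j/4})\le C\exp(-c2^{j/4})$. Sum over generations. ∎

In particular $\mathbb EZ=1$ and $\mathbb EZ^2\le C$. Conditioning on the type of the root gives
$$e^{\pm\psi_\pm(s)}=\sum_{k,\ell}p_{k\ell}\,e^{\pm k\psi_\pm(s/\ell)}.\tag{2.1}$$
Hence
$$2\psi_\pm(s/\Delta)\le\psi_\pm(s)\le\Delta\,\psi_\pm(s/2).\tag{2.2}$$
So $\psi_+$ is finite, and both functions are increasing bijections of $[0,\infty)$. Jensen's inequality gives $\psi_-(s)\le s\le\psi_+(s)$. Lemma 4, (2.2) and the Paley–Zygmund inequality give $\psi_\pm(1)\asymp1$. Since $\psi_-$ is concave, (2.2) also gives
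$$\psi_-(s)/\Delta\le s\psi_-'(s)\le\psi_-(s).\tag{2.3}$$

Let $S_\pm=\psi_\pm^{-1}$ and $x_\pm(u)=u/S_\pm(u)$. By (2.2), $S_\pm(2u)\le\Delta S_\pm(u)$. So changing $u$ by a bounded factor changes $S_\pm(u)$ and $x_\pm(u)$ by a bounded factor. For $u\ge1$ we also get $cu^{1-\log_2\Delta}\le x_-(u)\le1\le x_+(u)\le Cu$.

Let $Y_y$ be a sum of $d_y^-$ independent copies of $Z$, so that $\Lambda(s)=\sum_y\mathbb Ee^{-sY_y}$. For $u\ge1$,
$$\mathbb P(Y_y\le cx_-(u))+\mathbb P(Y_y\ge Cx_+(u))\le Ce^{-u},\tag{2.4}$$
$$\min\big\{\mathbb P(Y_y\le Cx_-(u)),\ \mathbb P(Y_y\ge cx_+(u))\big\}\ge e^{-\Delta^2u}.\tag{2.5}$$
For (2.4), Chernoff's bound gives $\mathbb P(Z\le u/S_-(2u))\le e^{-u}$ and $\mathbb P(Z\ge2x_+(u))\le e^{-u}$. For (2.5), first note that
$$e^{-u}=\mathbb Ee^{-S_-(u)Z}\le\mathbb P(Z\le2x_-(u))+e^{-2u}.$$
Next, the Paley–Zygmund inequality for $e^{S_+(u)Z}$, with (2.2), gives $\mathbb P(Z\ge x_+(u)/4)\ge e^{-\Delta u}$.

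We now find the order of $S_\pm$. For a nonempty set $\mathcal A$ of types, define
$$\mathcal R_-f(s)=\min_{(k,\ell)\in\mathcal A}kf(s/\ell),\qquad \mathcal R_+f(s)=\max_{(k,\ell)\in\mathcal A}kf(s/\ell).$$
Let $\theta_-$ and $\theta_+$ be the minimum and maximum of $\log k/\log\ell$ over $\mathcal A$. The operator $\mathcal R_\pm$ is monotone and positively homogeneous, and it fixes the function $s^{\theta_\pm}$.

**Lemma 5.** *Let $\mathcal R$ be either operator.*

(a) *If $|f-\mathcal Rf|\le D$ at a point, for a constant $D$, then $f+D\le\mathcal R(f+D)$ and $f-D\ge\mathcal R(f-D)$ at that point.*

(b) *If $f\le\mathcal Rf$ and $g\ge\mathcal Rg$ on $[s_0,s_1]$, and $f\le g$ on $[s_0/\Delta,s_0]$, then $f\le g$ on $[s_0,s_1]$.*

*Proof.* Part (a) holds because $k\ge2$. Part (b) follows by induction over the intervals $[2^js_0,2^{j+1}s_0]$, because $2\le\ell\le\Delta$. ∎

**Proposition 6.** *Uniformly in $u\ge1$,*
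$$\log S_-(u)=\int_1^u\gamma_n(v)\frac{dv}v+O(1),\qquad \log S_+(u)=\int_1^u\kappa_n(v)\frac{dv}v+O(1).$$

*Proof.* Fix a sign and drop it from the notation. For each type present let $c_{k\ell}=\log(n/n_{k\ell})$, so that $\Delta^{-1}\le p_{k\ell}e^{c_{k\ell}}\le\Delta$. Let $K$ be a large constant. Remove from $[1,\infty)$ the intervals $[1,K^2]$ and $[c_{k\ell}/K,Kc_{k\ell}]$. Across each of them, $\log S$ and the integral change by $O(1)$. Boundedly many intervals remain, so it suffices to treat an interval $[u_0,u_1]$ inside the closure of one of them.

Let $\mathcal A$ be the set of types with $c_{k\ell}\le u_0/K$. Every other type has $c_{k\ell}\ge Ku_1$. So on $[u_0,u_1]$ the relevant function, $\gamma_n$ or $\kappa_n$, equals $1/\theta$.

Let $s_i=S(u_i)$ and $s\in[s_0,s_1]$. A type outside $\mathcal A$ contributes at most $\Delta e^{-(K-\Delta)\psi(s)}$ to (2.1). For large $K$, such types together contribute at most half the sum. The types in $\mathcal A$ have $p_{k\ell}\ge\Delta^{-1}e^{-u_0/K}$. Since $u_0\ge K^2$, it follows that
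$$|\psi(s)-\mathcal R\psi(s)|\le D:=2u_0/K.$$

On $[s_0/\Delta,s_0]$, (2.2) gives $cu_0\le\psi\le u_0$ with $c$ independent of $K$. So $\psi\pm D\asymp u_0$ there, if $K$ is large. Use Lemma 5 to compare $\psi\pm D$ with multiples of $s^\theta$. This gives $\psi(s)\asymp u_0(s/s_0)^\theta$ on $[s_0,s_1]$. Therefore $\log(s_1/s_0)=\theta^{-1}\log(u_1/u_0)+O(1)$. ∎

## 3. Local structure

Set
$$h=\lceil100\Delta\log_2L\rceil,\qquad\eta=L^{-20\Delta},\qquad W_t(y)=\sum_xd_x^-P^t(x,y).$$
Directed paths may repeat vertices and edges, and $d(z,y)$ denotes directed distance. We use two neighbourhoods of a vertex $y$.

- The *in-ball* of $y$ is the union of the directed paths of length at most $h$ ending at $y$. It is revealed by matching the heads of all $z$ with $d(z,y)<h$. Call $y$ *good* if its in-ball is a tree, and *bad* otherwise.
- The *ball* of $y$ is the subgraph induced by the vertices within undirected distance $2h$ of $y$. Call $y$ *regular* if its ball is a tree.

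Cycles are undirected, and include loops and double edges. Regular vertices are good.

Exploring a ball reveals $\tilde O(1)$ edges. Each lands on an already exposed vertex with conditional probability $\tilde O(1/n)$. So a given ball contains a cycle with probability $\tilde O(1/n)$, and more than one cycle with probability $\tilde O(n^{-2})$. Hence whp
$$\text{every ball has at most one cycle, and only $\tilde O(1)$ vertices are not regular.}\tag{3.1}$$

**Lemma 7.** *Assume (3.1).*

(a) *$P^j(v,z)\le2^{1-\min(j,h)}$ for all $v,z,j$.*

(b) *For every $y$, with $z$ ranging over the good vertices with $d(z,y)\le h$,*
$$\Delta^{-5}\min_z\pi(z)\le\pi(y)\le C\max_z\pi(z)+\eta\,\pi_{\max}.$$

*Proof.* (a) A directed path is a non-backtracking walk in the underlying multigraph, so it lifts to a geodesic in the universal cover. The universal cover of a connected graph with one cycle is a line with finite trees attached, and the lifts of $z$ are translates along the line. At most two of them lie at a given distance from a fixed lift of $v$. So for $j\le h$ there are at most two directed paths of length $j$ from $v$ to $z$, each of probability at most $2^{-j}$. For $j>h$, use $P^j(v,z)\le\max_wP^h(w,z)$.

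(b) We claim that for $j\le h$, at most $2j+1$ bad vertices $z$ have $d(z,y)\le j$. The in-ball of such a $z$ contains the unique cycle in the ball of $y$. So a directed path inside the ball runs from the cycle to $z$, and then to $y$ in at most $j$ further steps.

Let $H$ be the union of the cycle and the shortest undirected path from it to $y$. The rest of the ball consists of trees hanging from $H$, and a non-backtracking walk that enters one cannot return. So the path stays in $H$. The claim follows, since $H$ has at most $2j+1$ vertices within distance $j$ of $y$.

At least 32 directed paths of length 5 end at $y$. By the proof of (a) they have at least 16 starting points, of which at most 11 are bad. This gives the lower bound.

For the upper bound let $y$ be bad. Expand $\pi(y)$ using $\pi=\pi P$, and keep expanding the terms at bad vertices up to depth $h$:
$$\pi(y)\le\sum_{j<h}\ \sum_{z\text{ bad}}P^j(z,y)\sum_{z'\text{ good}}\pi(z')P(z',z)+\sum_{z\text{ bad}}\pi(z)P^h(z,y).$$
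Now use $\sum_{z\text{ bad}}P^j(z,y)\le(2j+1)2^{1-j}$ and $\sum_{z'}P(z',z)\le\Delta$. ∎

Let $Y_{y,h}$ be $Y_y$ with each copy of $Z$ replaced by the corresponding $Z_h$. By Lemma 4,
$$\mathbb P(|Y_y-Y_{y,h}|>\eta)\le n^{-3}.\tag{3.2}$$

**Lemma 8.** *For $f:\mathbb R\to[0,b]$, let $\Sigma_f=\sum_{y\text{ good}}f(W_h(y))$ and $\lambda_f=\sum_y\mathbb Ef(Y_{y,h})$. Then*
$$\mathbb E\Sigma_f\le2\lambda_f,\qquad \mathbb E(\Sigma_f-\lambda_f)^2=\tilde O(b\lambda_f+b^2).$$
*The expected contribution of non-regular vertices to $\Sigma_f$ is $\tilde O(\lambda_f/n)$.*

*Proof.* Grow a tree of depth $h$ from $y$ by letting each head choose a uniform tail, with replacement. The types of its non-root nodes are independent with law $p$, so it realizes $Y_{y,h}$. It repeats a vertex with probability $\tilde O(1/n)$.

A specified outcome with $N$ edges and no repeated vertex has probability $m^{-N}$. It is the in-ball of $y$ in $G$ with probability
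$$\frac1{m(m-1)\cdots(m-N+1)}=(1+\tilde O(1/n))\,m^{-N},$$
and in that case $W_h(y)$ equals the corresponding value of $Y_{y,h}$. Since $\lambda_f\le nb$, we get $\mathbb E\Sigma_f\le2\lambda_f$ and $|\mathbb E\Sigma_f-\lambda_f|=\tilde O(b)$.

By the same formula, pairs of vertices with disjoint in-balls contribute at most $(1+\tilde O(1/n))(\mathbb E\Sigma_f)^2$ to $\mathbb E\Sigma_f^2$. Each in-ball meets $\tilde O(1)$ in-balls, so the remaining pairs contribute $\tilde O(b\,\mathbb E\Sigma_f)$. Thus $\operatorname{Var}\Sigma_f=\tilde O(b\lambda_f)$.

Finally, given any tree as the in-ball of $y$, exploring the rest of its ball creates a cycle with probability $\tilde O(1/n)$. ∎

## 4. Uniform local approximation of $\pi$

**Proposition 9.** *Whp, $|m\pi(y)-W_h(y)|\le\eta$ for all good $y$.*

*Proof.* By (1.2), it suffices to show that whp $|W_T(y)-W_h(y)|\le\eta/2$ for all good $y$.

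*Step 1: a crude bound.* Let $M=\max_{t\le T}\max_vW_t(v)$, so $M\le m$ always. Let $\mu(x)=d_x^-/m$ and $r=\lceil L^2\rceil$. Then $\mathbb E(W_t(v)/m)^r$ is the probability that $r$ walks started from $\mu$, independent given $G$, are all at $v$ at time $t$.

Run these walks one after another, matching each tail when it is first used. Each walk must meet the set formed by $v$ and the earlier trajectories, which has at most $r(T+1)$ vertices. Its first visit to that set occurs at time 0 or through a newly matched edge. This has conditional probability at most $CrT^2/m$. Hence $\mathbb EW_t(v)^r\le(CL^8)^r$, and Markov's inequality gives
$$\mathbb P(M>L^9)\le e^{-\frac12L^2\log L}.$$

A *switching* exchanges the heads matched to two tails. Let $M_*$ be the maximum of $M$ over $G$ and all graphs obtained from it by one switching. Switching a fixed pair of tails preserves the law of $G$. So, with $q=\lceil L\rceil$,
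$$\mathbb EM_*^{3q/2}\le L^{27q/2}+m^{3q/2+2}e^{-\frac12L^2\log L}\le2L^{27q/2}.\tag{4.1}$$

*Step 2: a moment inequality.* By a standard argument (cf. [AS]), (1.3) implies
$$\|F-\mathbb EF\|_q\le q\,\|\Gamma(F)^{1/2}\|_q.\tag{4.2}$$
Indeed, let $U$ be $F$ minus a median, and let $H=\operatorname{sgn}(U)|U|^{q/2}$. Since $H$ has median 0, we have $\mathbb EH^2\le2\operatorname{Var}H$. Moreover
$$(H^{ij}-H)^2\le\tfrac{q^2}4\big(|U|^{q-2}+|U^{ij}|^{q-2}\big)(F^{ij}-F)^2.$$
By (1.3) and symmetry, $\mathbb E|U|^q\le\frac{q^2}4\mathbb E[|U|^{q-2}\Gamma(F)]$. Hölder's inequality gives $\|U\|_q\le\frac q2\|\Gamma(F)^{1/2}\|_q$, and (4.2) follows.

*Step 3: concentration given the in-ball.* Fix $y$ and condition on its in-ball $\sigma$, assumed to be a tree. The remaining *free* tails and heads are matched uniformly. We apply (4.2) to $F=W_T(y)$.

Consider a switching of two free tails whose heads belong to vertices $v$ and $v'$, and let $P'$ be the new transition matrix. Multiply the identity
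$$P'^T-P^T=\sum_{t<T}P'^t(P'-P)P^{T-1-t}$$
on the left by the vector $d^-$. This shows that $F$ changes by at most $M_*(g(v)+g(v'))$, where $g(v)=\sum_{t<T}P^t(v,y)$.

If $v$ has a free head, then $d(v,y)\ge h$. Since $\sigma$ is a tree, $P^t(v,y)\le\max_zP^h(z,y)\le2^{-h}$ for $t\ge h$. So $g(v)\le T2^{-h}$. Also $\sum_vd_v^-g(v)=\sum_{t<T}W_t(y)\le TM_*$. Therefore
$$\Gamma(F)\le4M_*^2\cdot T2^{-h}\cdot TM_*.$$
Apply (4.2) conditionally, average its $q$-th power over $\sigma$, and use (4.1):
$$\big\|\big(W_T(y)-\mathbb E[W_T(y)\mid\sigma]\big)\mathbf 1_{\{y\text{ good}\}}\big\|_q\le L^{18}2^{-h/2}.$$
By Markov's inequality, this random variable exceeds $L^{19}2^{-h/2}\le\eta/4$ in absolute value with probability at most $L^{-q}=o(1/n)$.

*Step 4: the conditional mean.* We have $W_T(y)=\sum_zW_{T-h}(z)P^h(z,y)$, where $z$ ranges over the vertices of depth $h$ in $\sigma$. All heads of such a $z$ are free. We claim that, for $t=T-h$,
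$$\mathbb E[W_t(z)\mid\sigma]=(1+\tilde O(1/n))\,d_z^-.\tag{4.3}$$

Run one walk from $\mu$, matching free tails as needed. Say that a *collision* occurs if the walk starts in $\sigma$, or if a newly matched edge ends in $\sigma$ or at an already visited vertex. At each time this has conditional probability $\tilde O(1/n)$. So two or more collisions have probability $\tilde O(n^{-2})$.

The first visit to $z$, at time $j$ say, is a collision. If it is the only one, then $X_0,\dots,X_{j-1}$ lie outside $\sigma$, so no edge of $\sigma$ enters $\{X_0,\dots,X_j\}$. The walk then cannot return to that set.

Up to probability $\tilde O(n^{-2})$, the event $X_t=z$ therefore means that there is no collision before time $t$ and that the last step picks a head of $z$. This has probability $(1+\tilde O(1/n))d_z^-/m$, which proves (4.3).

Hence $\mathbb E[W_T(y)\mid\sigma]=W_h(y)+\tilde O(1/n)$. A union bound over $y$ in Step 3 completes the proof. ∎

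## 5. The orders of $\pi_{\min}$ and $\pi_{\max}$

We combine (3.2), Proposition 9, and Lemma 8 for indicator functions. Errors of size $O(\eta)$ are harmless because $\eta=o(x_-(L))$.

By (2.4) with $u=3L$ and the first moment bound in Lemma 8, whp every good $y$ satisfies $cx_-(L)\le m\pi(y)\le Cx_+(L)$. Lemma 7(b) extends this to all $y$, with different constants.

By (2.5) with $u=L/(2\Delta^2)$, the indicators of $[0,Cx_-(L)]$ and of $[cx_+(L),\infty)$ both have $\lambda_f\ge\sqrt n/2$. The second moment bound in Lemma 8 then gives $\Sigma_f>0$ whp for both.

Thus whp $m\pi_{\min}\asymp x_-(L)$ and $m\pi_{\max}\asymp x_+(L)$. By Proposition 6, these are the last two statements of Theorem 1. The first will follow from Theorem 2.

## 6. Proof of Theorem 2

### 6.1 The critical window

In this section $\psi=\psi_-$. Since $ne^{-\Delta\psi}\le\Lambda\le ne^{-2\psi}$, we have $\psi(s_n)\asymp L$. Hence $s_n\asymp S_-(L)\asymp A_n$, and $2s_n\le L^\Delta$.

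The function $-(\log\Lambda)'$ lies between $2\psi'$ and $\Delta\psi'$. By (2.3), it is of order $L/s_n$ on $[s_n/2,2s_n]$. So $b_n\asymp s_n/L$, the window
$$J=\{s:L^{-3}\le\Lambda(s)\le L^3\}$$
is contained in $[s_n/2,2s_n]$, and
$$|\log\Lambda(s)|\asymp|s-s_n|/b_n\qquad(s\in J).\tag{6.1}$$

By (2.4) and Section 5, there is $c_0>0$ such that $\mathbb P(sY_y\le2c_0L)\le n^{-3}$ for all $s\in J$ and all $y$, and such that whp
$$sm\pi_{\min}\ge2c_0L\quad(s\in J),\qquad m\pi_{\max}\le CL.\tag{6.2}$$
Put $\xi_y=e^{-sm\pi(y)}$ and $\hat\Lambda(s)=\sum_{y\text{ regular}}\xi_y$. Under (6.2), $\xi_y\le n^{-2c_0}$ for $s\in J$.

**Lemma 10.** *$\sup_{s\in J}|\hat\Lambda(s)/\Lambda(s)-1|\to0$ in probability.*

*Proof.* Fix $s\in J$ and let $f(w)=\min(e^{-sw},n^{-c_0})$. By (3.2) and the choice of $c_0$,
$$\lambda_f=(1+O(s\eta))\Lambda(s)+O(n^{-2}).$$
By Lemma 8 with $b=n^{-c_0}$, we have $|\Sigma_f-\lambda_f|\le n^{-c_0/4}$ except with probability $\tilde O(n^{-c_0/2})$. On the events (3.1), (6.2) and that of Proposition 9,
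$$\hat\Lambda(s)=(1+O(s\eta))\Sigma_f+\tilde O(n^{-c_0}).$$
Here $s\eta\to0$. Take a union bound over a grid of $\tilde O(1)$ points of $J$, including its endpoints, between which $\log\Lambda$ changes by at most $1/L$. Monotonicity of $\Lambda$ and $\hat\Lambda$ handles the other points. ∎

### 6.2 Avoiding a small set

For a set $A$ of vertices, put $Q_A(t)=\mathbf P_\pi(X_1,\dots,X_t\notin A)$, with $Q_A(t)=1$ for $t\le0$. Let
$$\operatorname{cap}(A)=\sum_{y\in A}\pi(y)\,\mathbf P_y(X_1,\dots,X_T\notin A).$$

**Lemma 11.** *Let $a=\pi(A)$. Suppose that $8Ta\le1$ and that $|P^T(x,y)/\pi(y)-1|\le a$ for all $x,y$. Then, for $t\ge0$,*
$$\log Q_A(t)=-t\operatorname{cap}(A)+O(Ta+tTa^2).$$

*Proof.* Write $Q=Q_A$. By stationarity,
$$R(t):=Q(t)-Q(t+1)=\mathbf P_\pi(X_0\in A;\ X_1,\dots,X_t\notin A).$$
If an event $E$ depends only on $X_0,\dots,X_j$, the mixing hypothesis gives
$$\mathbf P_\pi(E;\ X_{j+T+1},\dots,X_t\notin A)=(1+\epsilon)\,\mathbf P_\pi(E)\,Q(t-j-T)\quad\text{with }|\epsilon|\le a.\tag{6.3}$$
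In particular $R(t)\le2aQ(t-T)$.

By induction, $R(t)\le4aQ(t)$ for all $t\geq 0$. Indeed, the bound at earlier times gives $Q(t)\ge(1-4a)^TQ(t-T)\ge Q(t-T)/2$. It follows that $Q(t-j)=(1+O(Ta))Q(t)$ for $0\le j\le3T$.

For $t\ge2T$, drop the constraints at times $T+1,\dots,2T$ from $R(t)$. By (6.3), the resulting probability is $(1+O(a))\operatorname{cap}(A)Q(t-2T)$. The error made is at most
$$\sum_{j=T+1}^{2T}\mathbf P_\pi(X_0,X_j\in A;\ X_{3T+1},\dots,X_t\notin A)\le4Ta^2Q(t-3T).$$
So $Q(t+1)/Q(t)=1-\operatorname{cap}(A)+O(Ta^2)$ for $t\ge2T$. For $t<2T$ this ratio is $1-O(a)$. Multiply the ratios. ∎

### 6.3 Parts (a) and (b)

Fix a sequence of graphs satisfying (1.2), (3.1), (6.2) and the conclusion of Lemma 10. Let $s\in J$ and $t=\lfloor ms\rfloor-T$. For sets $A$ of bounded size, Lemma 11 gives
$$Q_A(t)=(1+\tilde O(1/n))\,e^{-t\operatorname{cap}(A)}.$$

Call two vertices *close* if their undirected distance is at most $h$. If there is no directed path from $y$ to $z$ with length in $[1,h]$, then Lemma 7(a) gives $\mathbf P_y(z\in\{X_1,\dots,X_T\})\le T2^{1-h}$. Note also that $t\pi(A)T2^{-h}=O(L^{-10})$. We obtain three estimates.

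**(i)** If $A$ consists of regular vertices, no two of them close, then $\operatorname{cap}(A)=(1-O(T2^{-h}))\pi(A)$. Hence
$$Q_A(t)=(1+O(L^{-10}))\prod_{y\in A}\xi_y.$$

**(ii)** Suppose $A$ consists of regular vertices and contains exactly one close pair. Their balls are trees, so we can label the pair $y,y'$ so that no directed path of length at most $h$ goes from $y$ to $y'$. At most one such path goes from $y'$ to $y$, and it has probability at most $1/2$. So $\operatorname{cap}(A)\ge\pi(A)-\pi(y')/2-O(\pi(A)T2^{-h})$, and
$$Q_A(t)\le2n^{-c_0}\prod_{z\in A\setminus\{y'\}}\xi_z.$$

**(iii)** For any vertex $y$, let $\rho$ be the probability of returning to $y$ within $T$ steps. By Lemma 7(a),
$$1+\rho+\dots+\rho^4\le\sum_{j=0}^{4T}P^j(y,y)\le4.$$
Thus $\rho\le1-c$, and Lemma 11 with (6.2) gives $Q_{\{y\}}(t-T)\le n^{-c}$.

Let $N$ be the number of regular vertices missed by $X_1,\dots,X_t$. For fixed $r$, the factorial moment $\mathbf E_\pi(N)_r$ is the sum of $Q_A(t)$ over ordered $r$-tuples $A$ of distinct regular vertices. Each vertex is close to $\tilde O(1)$ others. So by (i), the tuples with no close pair contribute $(1+O(L^{-10}))\hat\Lambda(s)^r+\tilde O(n^{-c_0})$.

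In any other tuple, choose a close pair and extend it to a maximal subset $A'$ of the tuple with no further close pair. Then $Q_A\le Q_{A'}$, and (ii) applies to $A'$. Every entry of the tuple is within undirected distance $2h$ of $A'\setminus\{y'\}$, so this last set determines the tuple up to $\tilde O(1)$ choices. These tuples therefore contribute at most
$$\tilde O(n^{-c_0})\sum_{j<r}\hat\Lambda(s)^j=\tilde O(n^{-c_0}).$$
Altogether,
$$\mathbf E_\pi(N)_r=(1+O(L^{-10}))\,\hat\Lambda(s)^r\qquad(s\in J).\tag{6.4}$$

Now start the walk from $x$. By (iii) and (1.2), with probability $1-\tilde O(n^{-c})$ every non-regular vertex, and each of $X_0,\dots,X_T$, is visited during $(2T,T+t]$. On this event, $\tau\le ms$ holds exactly when $X_{T+1},\dots,X_{T+t}$ visit all regular vertices. Using (1.2) again,
$$\mathbf P_x(\tau\le ms)=\mathbf P_\pi(N=0)+\tilde O(n^{-c}).\tag{6.5}$$
By Chebyshev's and Markov's inequalities, (6.4) and (6.5) give
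$$\mathbf P_x(\tau\le ms)\le3/\Lambda(s),\qquad\mathbf P_x(\tau>ms)\le3\Lambda(s)\qquad(s\in J).\tag{6.6}$$

Along any sequence with $\Lambda(s)\to\lambda\in(0,\infty)$, (6.4) shows that $N$ converges in law to a Poisson variable of mean $\lambda$. Together with (6.5), (6.6) and monotonicity outside $J$, this proves (a).

For (b), it suffices to show that
$$\int_0^\infty\big|\mathbf P_x(\tau\le ms)-e^{-\Lambda(s)}\big|\,ds=o(b_n).$$
We split the range into three parts.

- On $J$, the integrand is at most $Ce^{-c|s-s_n|/b_n}$ by (6.1) and (6.6). By (a) and dominated convergence, this part is $o(b_n)$.
- To the left of $J$, the integrand is $O(L^{-3})$. This part is $O(s_nL^{-3})=o(b_n)$.
- Let $s^+=\max J$. The Markov property and (6.6) give $\mathbf P_x(\tau>jms^+)\le(3L^{-3})^j$ for integers $j\ge1$. By (2.2), $\Lambda(\Delta s)\le\Lambda(s)^2$. So the part to the right of $J$ is also $O(s_nL^{-3})$.

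The same bounds give $\int_0^\infty(1-e^{-\Lambda})\,ds=s_n+O(b_n)$. This proves (b) and completes the proof of Theorem 1. ∎

### 6.4 Part (c)

Let $(k,\ell)=(\delta_-,\Delta_+)$, and let $s\to\infty$ with $n$. Let $\mathbb P_s$ be the law of the tree tilted by $e^{\psi(s)-sZ}$, and put $V_s=sZ/\psi(s)$. Then $\mathbb P_s(V_s\ge1+v)\le e^{-v\psi(s)}$, so $V_s$ has uniformly exponential tails.

Under $\mathbb P_s$, the root has type $(k',\ell')$ with probability $p_{k'\ell'}e^{\psi(s)-k'\psi(s/\ell')}$. Given this type, its subtrees are independent with law $\mathbb P_{s/\ell'}$.

Any other type has $k'\ge k$ and $\ell'\le\ell$, with one inequality strict. So (2.3) gives $k'\psi(s/\ell')\ge(1+c)k\psi(s/\ell)$. Since $p_{k\ell}\ge c$, (2.1) gives
$$k\psi(s/\ell)\le\psi(s)\le k\psi(s/\ell)+C.$$
Therefore the root has type $(k,\ell)$ with probability $1-o(1)$.

Iterate this for a fixed number $j$ of generations. Up to total variation $o(1)$, the variable $V_s$ is a sum of $k^j$ independent copies of $V_{s/\ell^j}$, multiplied by $\psi(s/\ell^j)/\psi(s)\le k^{-j}$. By the uniform tail bound, its variance under $\mathbb P_s$ is at most $Ck^{-j}+o(1)$. This variance equals $s^2|\psi''(s)|/\psi(s)^2$, and $j$ is arbitrary. So $\psi''(s)=o(\psi(s)^2/s^2)$.

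Consequently $\psi'(s)\sim\psi'(s_n)$ for $s=s_n+O(b_n)$. Linearly many vertices have in-degree $\delta_-$, so $-(\log\Lambda)'\sim\delta_-\psi'$ on the same range. Integrating gives $\log\Lambda(s_n+ub_n)\to-u$. ∎

## 7. Proof of Theorem 3(a)

Let $Z^\infty$ and $\psi_\pm^\infty$ be defined from the limit of the laws $p$. Lemma 4 and (2.2) apply to this limit law too. They show that $Z\to Z^\infty$ in law, with all exponential moments uniformly bounded. Hence $\psi_\pm\to\psi_\pm^\infty$ locally uniformly.

Put $\theta_-=1/\gamma<1$ and $\theta_+=1/\kappa>1$. For each sign, fix a type $(k,\ell)$ with $k=\ell^{\theta_\pm}$.

**Lemma 12.** *The limit*
$$\Psi_\pm(s)=\lim_{j\to\infty}k^{-j}\psi^\infty_\pm(\ell^js)$$
*exists locally uniformly on $[0,\infty)$. It satisfies $\Psi_\pm(\ell s)=k\Psi_\pm(s)$ and $\Psi_\pm(s)\asymp s^{\theta_\pm}$. The function $\Psi_-$ is concave and $\Psi_+$ is convex. Moreover, $\psi_\pm(s)/\Psi_\pm(s)\to1$ as $n$ and $s$ both tend to infinity.*

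*Proof.* Drop the sign, and let $\mathcal A$ be the set of all types present. By (2.1), there is a constant $D$ with $|\psi-\mathcal R\psi|\le D$ and $|\psi^\infty-\mathcal R\psi^\infty|\le D$. Lemma 5 gives $\psi^\infty(s)\asymp s^\theta$ for $s\ge1$.

By Lemma 5(a), the sequence $k^{-j}(\psi_-^\infty(\ell^js)+D)$ decreases in $j$, and $k^{-j}(\psi_+^\infty(\ell^js)-D)$ increases. So the limits exist, and they inherit the stated scaling, growth and shape. They are therefore continuous and strictly increasing. Convergence is locally uniform because all the functions are monotone.

Given $\varepsilon>0$, fix a large $s_0$. For large $n$, we have $\psi+D\le(1+\varepsilon)(\psi^\infty-D)$ on $[s_0/\Delta,s_0]$, and likewise with $\psi$ and $\psi^\infty$ exchanged. Lemma 5 extends both inequalities to $[s_0,\infty)$. Since $\psi^\infty(s)/\Psi(s)\to1$ as $s\to\infty$, the last claim follows. ∎

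The extrema defining $a_\pm(u)$ are attained, at points $s\asymp u^{1/\theta_\pm}$. The functions $a_\pm$ are positive and continuous, and
$$a_\pm(ku)=(k/\ell)\,a_\pm(u),\qquad \Psi_-^{-1}(ku)=\ell\,\Psi_-^{-1}(u).$$
These relations give the periodic form of the theorem, once the three asymptotics are proved.

**The cover time.** We have $\Lambda\asymp ne^{-\delta_-\psi_-}$, so $\psi_-(s_n)=L/\delta_-+O(1)$. By Lemma 12, $s_n\sim\Psi_-^{-1}(L/\delta_-)$. Now apply Theorem 2(b).

**No good vertex is too extreme.** Fix $\varepsilon\in(0,1)$. At the optimizer $s$ for $a_-(L)$ we have $sa_-(L)\asymp L$. By Chernoff's bound and Lemma 12,
$$\mathbb P(Y_y\le(1-\varepsilon)a_-(L))\le e^{(1-\varepsilon)sa_-(L)-\delta_-\psi_-(s)}\le n^{-1-c\varepsilon+o(1)}.$$
Similarly, at the optimizer $s$ for $a_+(L)$,
$$\mathbb P(Y_y\ge(1+\varepsilon)a_+(L))\le e^{\Delta_-\psi_+(s)-(1+\varepsilon)sa_+(L)}\le n^{-1-c\varepsilon+o(1)}.$$
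By (3.2), Lemma 8 and Proposition 9, whp every good $y$ satisfies
$$(1-2\varepsilon)a_-(L)\le m\pi(y)\le(1+2\varepsilon)a_+(L).$$

**Bad vertices are not extreme.** Use (2.4) with $u=\sqrt L$ and the last statement of Lemma 8. Since $\tilde O(e^{-\sqrt L})\to0$, whp every good non-regular $z$ satisfies
$$cL^{(1-\gamma)/2}\le m\pi(z)\le CL^{(1-\kappa)/2}.$$
If $y$ is bad, then no $z$ with $d(z,y)\le h$ is regular. So Lemma 7(b) gives the same bounds for bad $y$, with different constants. The lower bound is much larger than $a_-(L)\asymp L^{1-\gamma}$, and the upper bound is much smaller than $a_+(L)\asymp L^{1-\kappa}$.

**The extremes are reached.** We first treat the minimum. Write $L=k^ju_n$ with $u_n\in[1,k)$. Convergence in probability can be checked along subsequences, so we may assume $u_n\to u$. Then $a_-(L)\sim(k/\ell)^ja_-(u)$.

Let $y$ have in-degree $d=\delta_-$. Fix $x>x'>a_-(u)$ and a positive integer $r$, and put $N=dk^{j-r}$. With probability at least $e^{-CN}$, the first $j-r$ generations of the $d$ trees defining $Y_y$ consist entirely of type $(k,\ell)$. Given this event,
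$$Y_y=d(k/\ell)^{j-r}\,\bar Z_N,$$
where $\bar Z_N$ is the average of $N$ independent copies of $Z$.

The log-moment generating function of $Z$ converges to that of $Z^\infty$, which is finite and smooth on $\mathbb R$. So the Gärtner–Ellis lower bound [DZ, Theorem 2.3.6] applies to $\bar Z_N$. It gives
$$\limsup_{n\to\infty}\ -k^{-j}\log\mathbb P\big(Y_y\le(k/\ell)^jx\big)\le Cdk^{-r}+\sup_{t\ge0}\big(dk^{-r}\psi_-^\infty(\ell^rt)-tx'\big).$$

Let $r\to\infty$. We have $k^{-r}\psi_-^\infty(\ell^rt)\asymp t^{\theta_-}$ for $t\ge1$, so the supremum may be restricted to a fixed compact interval. The right side therefore tends to $\sup_t(d\Psi_-(t)-tx')$. This is strictly less than $u$, because $x'>a_-(u)$.

Hence, for some $c_\varepsilon>0$ and linearly many $y$,
$$\mathbb P(Y_y\le(1+\varepsilon)a_-(L))\ge n^{-1+c_\varepsilon}.$$
By (3.2), the second moment bound in Lemma 8, and Proposition 9, whp $m\pi_{\min}\le(1+2\varepsilon)a_-(L)$.

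For the maximum, use the type chosen for the plus sign, with $d=\Delta_-$ and $0<x<x'<a_+(u)$. The same argument gives
$$\limsup_{n\to\infty}\ -k^{-j}\log\mathbb P\big(Y_y\ge(k/\ell)^jx\big)\le\sup_{t\ge0}\big(tx'-d\Psi_+(t)\big)<u.$$
So whp $m\pi_{\max}\ge(1-2\varepsilon)a_+(L)$. ∎

## 8. Proof of Theorem 3(b)

If $F_1$ is constant, then $\Psi_-(s)=\beta s^{1/\gamma}$ for some $\beta>0$. The same holds if $F_2$ is constant, because concavity gives $\delta_-\Psi_-(s)=\inf_{u>0}(u+sa_-(u))$. We assume this form of $\Psi_-$ and derive a contradiction.

The function $\phi(s)=\mathbb Ee^{-sZ^\infty}$ is entire, and
$$|\phi(s)|\le e^{\psi_+^\infty(|s|)}\le C\exp(C|s|^{1/\kappa}).\tag{8.1}$$
Put $f(w)=\phi((w/\beta)^\gamma)$ for $\operatorname{Re}w>0$. For real $w$ write $f(w)=e^{-w+g(w)}$. Our assumption gives $g(w)=o(w)$ as $w\to\infty$.

Let $(k,\ell)$ be the type attaining $\gamma$, and let $p_*=\lim p_{k\ell}$. List the other types as $(k_i,\ell_i)$, with limiting probabilities $p_i$, and put $\rho_i=k\ell_i^{-1/\gamma}$. Then $\rho_i\ge1$ because $\ell=\Delta_+$. Also $k_i\rho_i>k$, because only $(k,\ell)$ attains $\gamma$.

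Equation (2.1) reads $f(kw)=p_*f(w)^k+\sum_ip_if(\rho_iw)^{k_i}$. Equivalently $g=\Phi g$, where
$$\Phi g(w)=\frac1k\Big[g(kw)-\log p_*-\log\Big(1+\sum_i\frac{p_i}{p_*}\,e^{-(k_i\rho_i-k)w+k_ig(\rho_iw)-kg(w)}\Big)\Big].$$
Since $g(w)=o(w)$, the sum tends to 0 as $w\to\infty$. So $g(kw)-kg(w)$ is bounded on $[1,\infty)$. Since $k^{-j}g(k^jw)\to0$, telescoping shows that $|g|\le K$ on $[1,\infty)$ for some $K\ge|\log p_*|+1$.

Consider two complete metric spaces with the supremum distance:

- holomorphic functions on $\{\operatorname{Re}w>R\}$ bounded by $K$;
- complex functions on $(R,\infty)$ bounded by $K$.

Both domains are preserved by multiplication by $k$ and by each $\rho_i$. In either space, the sum in the definition of $\Phi$ and its Lipschitz constant in $g$ are $O(e^{-cR})$. So for large $R$, the map $\Phi$ sends each space into itself and contracts distances by a factor at most $3/4$.

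By uniqueness in the second space, the holomorphic fixed point agrees with $g$ on $(R,\infty)$. By the identity theorem, $|f(w)|\le e^{K-\operatorname{Re}w}$ throughout $\{\operatorname{Re}w>R\}$. Hence $\phi$ is bounded on the two rays $\arg s=\pm\alpha$, for every $0<\alpha<\pi\gamma/2$.

Since $\gamma+\kappa>2$, we can choose $\alpha$ with
$$\pi-\pi\kappa/2<\alpha<\min(\pi,\pi\gamma/2).$$
The two rays then bound a sector around the negative real axis with opening less than $\pi\kappa$. By (8.1) and the Phragmén–Lindelöf theorem, $\phi$ is bounded in that sector. This contradicts $\phi(-s)\ge e^s$ for $s>0$. ∎

## References

[AS] S. Aida and D. Stroock, Moment estimates derived from Poincaré and logarithmic Sobolev inequalities, *Math. Res. Lett.* 1 (1994).

[BB] J. D. Biggins and N. H. Bingham, Large deviations in the supercritical branching process, *Adv. Appl. Probab.* 25 (1993).

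[BCS] C. Bordenave, P. Caputo and J. Salez, Random walk on sparse random digraphs, *Probab. Theory Related Fields* 170 (2018); arXiv:1508.06600.

[BHT] N. Berestycki, J. Hermon and L. Teyssier, On the universality of fluctuations for the cover time, arXiv:2202.02255.

[CCPQ] X. S. Cai, P. Caputo, G. Perarnau and M. Quattropani, Rankings in directed configuration models with heavy tailed in-degrees, arXiv:2104.08389.

[CF04] C. Cooper and A. Frieze, The size of the largest strongly connected component of a random digraph with a given degree sequence, *Combin. Probab. Comput.* 13 (2004).

[CF12] C. Cooper and A. Frieze, Stationary distribution and cover time of random walks on random digraphs, *J. Combin. Theory Ser. B* 102 (2012).

[CP] X. S. Cai and G. Perarnau, Minimum stationary values of sparse random directed graphs, arXiv:2010.07246.

[CQ] P. Caputo and M. Quattropani, Stationary distribution and cover time of sparse directed configuration models, *Probab. Theory Related Fields* 178 (2020); arXiv:1909.05752.

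[DGV] G. Derfel, P. J. Grabner and F. Vogl, Complex asymptotics of Poincaré functions and properties of Julia sets, *Math. Proc. Cambridge Philos. Soc.* 145 (2008).

[DS] P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[HK] L. Hartung and A. Klippel, Second-order cover time of random regular graphs, arXiv:2610.26363.

[Li96] Q. Liu, The growth of an entire characteristic function and the tail probabilities of the limit of a tree martingale, in *Trees*, Progr. Probab. 40, Birkhäuser, 1996.

[Li01] Q. Liu, Asymptotic properties and absolute continuity of laws stable by random weighted mean, *Stochastic Process. Appl.* 95 (2001).
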